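# Untruncated multivariate quantile–quantile plots and related tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multivariate Q–Q plot based on spatial quantiles has been justified only after discarding the observations whose spatial ranks fall outside a fixed ball of radius less than one. We show that a plot truncated in this way does not identify the distribution, and we determine when the complete plot does. For data with full support in $\mathbb R^d$, $d\ge2$, all the points approach the diagonal, uniformly and in probability, if and only if the specified distribution is the true one and $t^3P(|X|>t)\to0$. For almost sure convergence, the tail condition is replaced by $E|X|^3<\infty$. No density is needed, and the same criteria govern the two-sample plot. We also obtain sharp rates, show that $n^{1/6}$ is the largest order of radius within which the plot is valid for every distribution, and give related tests that are consistent against all alternatives.

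## 1. Introduction

A univariate quantile–quantile (Q–Q) plot compares two distributions by plotting the quantiles of one against those of the other, and much of its diagnostic value comes from the points at its two ends. Dhar, Chakraborty and Chaudhuri [4], building on the bivariate plots of Marden [10], extended it to $\mathbb R^d$ using the spatial quantiles of Chaudhuri [3] and Koltchinskii [8]. Their main results (Theorems 2.1 and 2.2 in [4]) concern distributions with positive, locally bounded densities. They state that the plotted points approach the diagonal exactly when the two distributions agree. However, they cover only the observations whose spatial ranks lie in a fixed ball of radius $r<1$. A positive fraction of the data, including all the extremes, is left out.

In this article, we remove both the truncation and the density assumption. The complete plot converges to the diagonal precisely when the distributions agree and their tail is $o(t^{-3})$, whatever the dimension $d\ge2$. When the tail is heavier, the ends of the plot leave the diagonal even though the model is correct. A valid plot can then still be drawn from the observations of norm $O(n^{1/6})$, and this order is optimal. The upper bounds come from a deterministic stability inequality for spatial quantiles that holds on the whole open unit ball. The lower bounds come from the effect of one extreme observation on the rank of another.

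The tests proposed in [4] also use a ball of radius $r<1$, and their consistency requires $r$ to be large enough for the alternative at hand. We show that no fixed $r$ suffices. We then construct tests that use the whole ball and are consistent against every alternative, without moment conditions.

## 2. Multivariate Q–Q plots

Throughout, $d\ge2$, $|\cdot|$ is the Euclidean norm, and $B^d$ is the open unit ball. Let $\sigma(z)=z/|z|$, with $\sigma(0)=0$, and let $\rho(z)=(1+|z|^2)^{1/2}$. For a distribution $P$ on $\mathbb R^d$, put
$$h_P(x)=\int(|x-z|-|z|)\,dP(z),\qquad R_P(x)=\int\sigma(x-z)\,dP(z).$$
The vector $R_P(x)$ is the spatial rank of $x$. For $u\in B^d$, a $u$-quantile of $P$ is a minimizer of $h_P(x)-\langle u,x\rangle$. If $P$ is not concentrated on a line, the minimizer is unique (see Paindaveine and Virta [12]) and continuous in $u$. We denote it by $Q_P(u)$, and we have $Q_P(R_P(x))=x$.

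*Our only standing assumption is that none of the distributions $F$, $F_0$ and $G$ below is concentrated on a line.*

Let $X,X_1,X_2,\ldots$ be i.i.d. with distribution $F$. The sample $\mathcal X=\{X_1,\ldots,X_n\}$ has empirical distribution $F_n$, quantiles $Q_{\mathcal X}$ and ranks $u_k=R_{F_n}(X_k)$. If a sample happens to be collinear, we use any measurable choice of quantiles that depends only on its empirical distribution.

Given a specified distribution $F_0$, the $i$th one-sample plot $S_{n,i}$ consists of the $i$th coordinates of the pairs $(X_k,Q_{F_0}(u_k))$, for *all* $k\le n$. Let $L(\varepsilon)$ be the $\varepsilon$-neighborhood of the diagonal in $\mathbb R^2$. Then
$$\lim_{n\to\infty}P\Big(\bigcap_{i=1}^d[S_{n,i}\subseteq L(\varepsilon)]\Big)=1\quad\text{for every }\varepsilon>0\tag{2.1}$$
holds if and only if
$$D_n=\max_{k\le n}|X_k-Q_{F_0}(u_k)|$$
tends to zero in probability. We first record what is lost by keeping only the ranks in a fixed ball.

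**Proposition 2.1.** *Let $r<1$, and let $F_0$ have a density that is bounded, and bounded away from zero, on every bounded set. Then there is $F\ne F_0$, with a density of the same kind, such that $Q_F(u)=Q_{F_0}(u)$ for all $|u|\le r$.*

For this $F$, the truncated plot converges to the diagonal. Hence the "only if" parts of Theorems 2.1 and 2.2 in [4] must be read as requiring convergence for every $r<1$. Our main theorem treats the complete plot.

**Theorem 2.2.** *Suppose that the support of $F$ is $\mathbb R^d$. Then (2.1) holds if and only if $F=F_0$ and*
$$\lim_{t\to\infty}t^3P(|X|>t)=0.\tag{2.2}$$
*Further, $D_n\to0$ almost surely if and only if $F=F_0$ and $E|X|^3<\infty$.*

The support condition is used only to conclude that $F=F_0$. Section 4 shows that it cannot be dropped.

In the two-sample problem, we also have an independent i.i.d. sequence $Y_1,Y_2,\ldots$ with distribution $G$. The sample $\mathcal Y=\{Y_1,\ldots,Y_m\}$ has empirical distribution $G_m$, quantiles $Q_{\mathcal Y}$ and ranks $u_{n+l}=R_{G_m}(Y_l)$. We assume that $m=m_n$ and $n/(n+m)\to\lambda\in(0,1)$. The plots are formed from all the pairs $(X_k,Q_{\mathcal Y}(u_k))$ and $(Q_{\mathcal X}(u_{n+l}),Y_l)$. The analogue of (2.1) is the convergence to zero in probability of
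$$D_{n,m}=\max\Big\{\max_{k\le n}|X_k-Q_{\mathcal Y}(u_k)|,\ \max_{l\le m}|Y_l-Q_{\mathcal X}(u_{n+l})|\Big\}.$$
For continuous data, no condition on the supports is needed.

**Theorem 2.3.** *Suppose either that $F$ and $G$ have no atoms, or that the union of their supports is $\mathbb R^d$. Then $D_{n,m}\to0$ in probability if and only if $F=G$ and (2.2) holds. Further, $D_{n,m}\to0$ almost surely if and only if $F=G$ and $E|X|^3<\infty$.*

The tail conditions in these theorems are the case $p=3$ of the following description of the rate of convergence. Here and below, $D$ stands for either $D_n$ or $D_{n,m}$, and $M$ is the largest norm of an observation.

**Theorem 2.4.** *Let $F=F_0$ in the one-sample problem and $F=G$ in the two-sample problem.*

*(a) Let $2<p<4$. Then $n^{1-3/p}D\to0$ in probability if and only if $t^pP(|X|>t)\to0$. The convergence is almost sure if and only if $E|X|^p<\infty$.*

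*(b) If $E|X|^4<\infty$, then $D=O_P((1+M)/\sqrt n)$. If $F$ has a density and $p>4$, then $n^{1/2-1/p}D\to0$ in probability if and only if $t^pP(|X|>t)\to0$.*

At the boundary $p=4$, we do not have an exact criterion. Our proofs show that $E|X|^4<\infty$ is sufficient, and $t^4P(|X|>t)\to0$ is necessary, for $n^{1/4}D\to0$ in probability.

When (2.2) fails, some observations have to be omitted. Let $D_n(t)$ and $D_{n,m}(t)$ be the maxima restricted to the observations of norm at most $t$. The next theorem says how large $t$ can be when nothing is known about the tails.

**Theorem 2.5.** *(a) Let $t_n\to\infty$ with $t_n=O(n^{1/6})$. If $F$ has support $\mathbb R^d$, then $D_n(t_n)\to0$ in probability if and only if $F=F_0$. If the union of the supports of $F$ and $G$ is $\mathbb R^d$, then $D_{n,m}(t_n)\to0$ in probability if and only if $F=G$.*

*(b) If $t_n/n^{1/6}\to\infty$, there is a distribution $F=F_0$ with a bounded positive density such that $P(D_n(t_n)>1)\ge1/2$ for infinitely many $n$.*

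In all these results, $F_0$ is completely specified. We do not treat estimated parameters.

We close this section with the related literature. Girard and Stupfler [5] showed that, when second moments are finite, extreme spatial quantiles are determined to first order by the covariance matrix. This helps to explain why the extreme points of our plots can be stable. Further population results appear in [12] and [16]. Singha, Kratz and Vadlamani [14] studied extreme sample quantiles along a fixed direction, for orders $\alpha_n\to1$ subject to restrictions such as $n(1-\alpha_n)^3\to\infty$. Theorem 3.1 below is uniform over all directions and orders. Gnettner, Yeon and Kokoszka [6] gave a dimension-free uniform bound for empirical ranks, whereas we need a weighted bound for ranks and a way of transferring it to quantiles. Other recent plots are based on optimal transport [15], with convergence proved on compact sets of indices, and on halfspace depth [7].

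In odd dimensions, Konen [9] has already found distinct distributions whose rank functions agree on an open set. The construction for Proposition 2.1 works in every dimension. It is an instance of the classical non-uniqueness in the interior problem of tomography (see Natterer [11], Chapter VI).

## 3. Tests for comparing multivariate distributions

The one-sample statistic in [4] is $n\int_{|u|\le r}|Q_{\mathcal X}(u)-Q_{F_0}(u)|^2\,du$. Under the alternative $F$ of Proposition 2.1, it coincides with the statistic for testing the true distribution. By the proof of Theorem 3.1 in [4], it then converges in law to the squared $L^2$ norm of a centered Gaussian process. This limit is below the critical value with positive probability, so the power does not tend to one.

To use the whole ball, we allow for the growth of the quantiles by setting
$$\ell(x,y)=\frac{|x-y|^2}{(1+|x|^2+|y|^2)^3}.$$
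The following theorem controls all sample quantiles simultaneously.

**Theorem 3.1.** *(a) For every $F$, we have $\sup_{u\in B^d}\ell(Q_{\mathcal X}(u),Q_F(u))=O_P(1/n)$.*

*(b) The relative error*
$$\sup_{u\in B^d}\frac{|Q_{\mathcal X}(u)-Q_F(u)|}{\rho(Q_F(u))}$$
*tends to zero almost surely if and only if $E|X|^2<\infty$. It is $O_P(n^{-1/2})$ if $E|X|^4<\infty$.*

Part (a) suggests the statistics
$$V_n^*=n\int_{B^d}\ell(Q_{\mathcal X}(u),Q_{F_0}(u))\,du,\qquad T^*_{n,m}=(n+m)\int_{B^d}\ell(Q_{\mathcal X}(u),Q_{\mathcal Y}(u))\,du.$$
Fix $0<\alpha<1$. Let $c_n$ be the $(1-\alpha)$th quantile of $V_n^*$ under $F_0$, which can be simulated. Let $c_{n,m}$ be the $(1-\alpha)$th quantile of the permutation distribution of $T^*_{n,m}$.

**Theorem 3.2.** *The tests that reject when $V_n^*>c_n$ and when $T^*_{n,m}>c_{n,m}$ have level at most $\alpha$ for all sample sizes. Their powers tend to one for every $F\ne F_0$ and every $F\neq G$, respectively.*

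## 4. Demonstration of the results using examples

We begin with correctly specified models. By Theorem 2.4, $D=O_P(\sqrt{\log n/n})$ for normal data. For the Laplace density proportional to $e^{-|x|}$, we get $D=O_P(\log n/\sqrt n)$. The restriction $d\ge2$ is essential here. For univariate Laplace data, the largest observation is matched with $\log n$, and the difference has a nondegenerate limit law. For the multivariate $t$ distribution with $\nu$ degrees of freedom, the complete plot converges to the diagonal if and only if $\nu>3$. In particular, it fails to do so for Cauchy data, to which Theorem 2.5(a) applies instead.

Next, we show that Theorem 2.2 needs a condition on the support. Let $F_0$ be standard normal, and let $F$ be uniform on the sphere of radius $a$ about the origin. On this sphere, $R_F(x)=\gamma\sigma(x)$, where $\gamma\in(0,1)$ does not depend on $a$. Also, $R_{F_0}(x)=g(|x|)\sigma(x)$, where $g$ is continuous, $g(0)=0$ and $g(\infty)=1$. Choose $a$ with $g(a)=\gamma$. Since $R_{F_n}\to R_F$ uniformly and $Q_{F_0}$ is continuous, $D_n\to0$ almost surely, although $F\ne F_0$.

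Finally, the hypothesis of Theorem 2.3 cannot be omitted. Let $F$ be uniform on three non-collinear points, and let $G$ give the same points slightly different weights. Almost surely, for large $n$, each of the three points is a quantile of either sample at the rank it has in the other. Thus $D_{n,m}=0$ eventually.

## Appendix: Proofs

The positive constants $c$ and $C$ may depend on $d$, $p$, $\lambda$ and the population distributions, but not on $n$ or on the points involved.

For $|b|\le1$, let $\sigma_b(z)=\sigma(z)$ if $z\neq0$, and let $\sigma_b(0)=b$. Put $R_P(x,b)=\int\sigma_b(x-z)\,dP(z)$. The subdifferential of the convex function $h_P$ is
$$\partial h_P(x)=\{R_P(x,b):|b|\le1\},$$
the ball with center $R_P(x)$ and radius $P(\{x\})$. It is monotone and has a closed graph. A point $x$ is a $u$-quantile of $P$ exactly when $u\in\partial h_P(x)$.

We write $|a\wedge a'|=(|a|^2|a'|^2-\langle a,a'\rangle^2)^{1/2}$. For $y\ne0$, we have the elementary bounds
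$$|\sigma_b(y-z)-\sigma(y)|\le2\min\Big(1,\frac{|z|}{|y|}\Big),\qquad 0\le1-\langle\sigma_b(y-z),\sigma(y)\rangle\le2\min\Big(1,\frac{|z|}{|y|}\Big)^2.\tag{A.1}$$
For $z\ne y$, the second follows from the first because $1-\langle a,a'\rangle=|a-a'|^2/2$ for unit vectors. For $z=y$, both are trivial.

For two distributions $P$ and $P'$, write $\Delta=R_{P'}(y,b)-R_P(y,b)$, and define for $0\le t\le\infty$
$$\delta(P,P')=\sup_{y,\,|b|\le1}|\Delta|,\qquad \mathcal E_t(P,P')=\sup_{|y|\le t,\ |b|\le1}\rho(y)\big(|\Delta|+|\langle\Delta,y\rangle|\big).$$

**Lemma A.1.** *If $P$ is not concentrated on a line, there is $c(P)>0$ such that, for all $v\in\partial h_P(x)$ and $v'\in\partial h_P(y)$, with $w=y-x$,*
$$\langle v'-v,w\rangle\ge c(P)\,\frac{(|w|+|w\wedge y|)^2}{\rho(x)\rho(y)^2}.$$
*If $P\ge aP_0$ for some $a>0$ and such a distribution $P_0$, one can take $c(P)=a\,c(P_0)$.*

*Proof.* The left side is $\int\langle\sigma_{b'}(y-z)-\sigma_b(x-z),w\rangle\,dP(z)$ for some $b$ and $b'$. The integrand is nonnegative, which gives the last assertion.

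If $x-z$ and $y-z$ are nonzero and form an angle $\phi$, the integrand equals
$$(|x-z|+|y-z|)(1-\cos\phi)\ge\tfrac12|x-z|\sin^2\phi=\frac{|w\wedge(y-z)|^2}{2|x-z|\,|y-z|^2}.$$
If one of them is zero, then $|w\wedge(y-z)|=0$. Choose $K$ so that the conditional distribution $P_K$ of $P$ on $\{|z|\le K\}$ is not concentrated on a line, and let $\mu$ be its mean. On this ball, the integrand is at least $c|w\wedge(y-z)|^2/(\rho(x)\rho(y)^2)$. Moreover,
$$\int|w\wedge(y-z)|^2\,dP_K=|w\wedge(y-\mu)|^2+\int|w\wedge(z-\mu)|^2\,dP_K.$$
The last term is a positive definite quadratic form in $w$. The lemma follows since $|w\wedge y|\le|w\wedge(y-\mu)|+|\mu||w|$. $\square$

**Lemma A.2.** *Suppose that $P$ is not concentrated on a line. There is $C_1=C_1(P)$ with the following properties. Let $x=Q_P(u)$, and let $y$ be a $u$-quantile of an arbitrary distribution $P'$.*

*(i) We have $|y-x|\le C_1\rho(x)\mathcal E_{|y|}(P,P')$. If $C_1\mathcal E_{|y|}(P,P')\le1/2$, then also $\rho(x)\le2\rho(y)$.*

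*(ii) If $C_1\mathcal E_{2\rho(x)}(P,P')<1$, then $|y-x|\le C_1\rho(x)\mathcal E_{2\rho(x)}(P,P')$.*

*Proof.* Let $\xi$ be any point of the segment $[x,y]$, and put $w=\xi-x$ and $N=|w|+|w\wedge\xi|$. If $\xi=y$, choose $b$ with $R_{P'}(y,b)=u$. Otherwise, take $b=0$. In both cases, $\langle u-R_{P'}(\xi,b),w\rangle\ge0$ by the monotonicity of $\partial h_{P'}$. With $\Delta=R_{P'}(\xi,b)-R_P(\xi,b)$, Lemma A.1 gives
$$\frac{c(P)N^2}{\rho(x)\rho(\xi)^2}\le\langle R_P(\xi,b)-u,w\rangle\le|\langle\Delta,w\rangle|.$$
Now
$$\rho(\xi)^2w=w+\langle w,\xi\rangle\xi+\big(|\xi|^2w-\langle w,\xi\rangle\xi\big),$$
and the last vector has norm $|\xi|\,|w\wedge\xi|$. Hence
$$\rho(\xi)^2|\langle\Delta,w\rangle|\le N\rho(\xi)\big(|\Delta|+|\langle\Delta,\xi\rangle|\big)\le N\mathcal E_{|\xi|}(P,P').$$
With $C_1=1/c(P)$, we obtain $|\xi-x|\le C_1\rho(x)\mathcal E_{|\xi|}(P,P')$.

Taking $\xi=y$ and using $\rho(x)\le\rho(y)+|y-x|$ proves (i). Under the hypothesis of (ii), no $\xi$ on the segment can satisfy $|\xi-x|=\rho(x)$. So $|y|\le2\rho(x)$, and (ii) follows from (i). $\square$

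**Lemma A.3.** *Let $F$ be any distribution.*

*(i) We have $\delta(F,F_n)\to0$ almost surely. For $1\le t\le\infty$, with $C$ depending only on $d$,*
$$E\,\delta(F,F_n)\le Cn^{-1/2},\qquad E\,\mathcal E_t(F,F_n)\le Cn^{-1/2}\{E\min(\rho(X),t)^4\}^{1/2}.$$

*(ii) If $2<p<4$ and $t^pP(|X|>t)\to0$, then $n^{1-2/p}\mathcal E_\infty(F,F_n)\to0$ in probability.*

*(iii) If $2\le p<4$ and $E|X|^p<\infty$, then $n^{1-2/p}\mathcal E_\infty(F,F_n)\to0$ almost surely.*

*Proof.* The quantity $\mathcal E_t(F,F_n)$ is at most $(d+1)\sup_f|\int f\,d(F_n-F)|$. Here $f$ ranges over the coordinates of $\rho(y)\{\sigma_b(y-\cdot)-\sigma(y)\}$ and the functions $\rho(y)\langle\sigma_b(y-\cdot)-\sigma(y),y\rangle$, for $|y|\le t$ and $|b|\le1$. By (A.1), these functions are bounded by $C\min(\rho(z),t)^2$.

The subgraphs of these functions form a semialgebraic family. The same holds for their products with $1\{|z|\le s\}$ and for the coordinates of $\sigma_b(y-\cdot)$. So all these classes are VC-subgraph classes, with index depending only on $d$ (Stengle and Yukich [17]). Being jointly Borel in $z$ and a Euclidean parameter, they have universally measurable suprema. Such a class is Glivenko–Cantelli if it is bounded. If it has envelope $\Phi$, then
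$$E\sup_f\Big|\int f\,d(F_n-F)\Big|^2\le\frac Cn\int\Phi^2\,dF\tag{A.2}$$
(van der Vaart and Wellner [18], Theorems 2.4.3, 2.6.7 and 2.14.1). This proves (i).

For (ii), split each $f$ at $|z|=s=n^{1/p}$. Then
$$E\,\mathcal E_\infty(F,F_n)\le Cn^{-1/2}\{E[\rho(X)^4;|X|\le s]\}^{1/2}+CE[\rho(X)^2;|X|>s].$$
The two expectations on the right are $o(s^{4-p})$ and $o(s^{2-p})$. So both terms are $o(n^{2/p-1})$.

For (iii), use the truncation level $s_j=2^{j/p}$ for $2^{j-1}<n\le2^j$. Since $\sum_j2^jP(|X|>s_j)<\infty$, almost surely none of $X_1,\ldots,X_{2^j}$ is truncated for large $j$. Truncation changes the means by at most $CE[\rho(X)^2;|X|>s_j]=o(s_j^{2-p})$.

The supremum over $f$ of the absolute centered truncated partial sums is a submartingale. By Doob's inequality and (A.2), its maximum over $n\le2^j$ exceeds $\varepsilon2^{2j/p}$ with probability at most
$$C\varepsilon^{-2}2^{j(1-4/p)}E[\rho(X)^4;|X|\le s_j].$$
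The sum of these bounds over $j$ is at most $C\varepsilon^{-2}E\rho(X)^p$. The Borel–Cantelli lemma completes the proof. $\square$

The lower bounds rest on the next lemma. The identity with which its proof begins was also used, for another purpose, by Singha, Kratz and Vadlamani [16].

**Lemma A.4.** *Let $P'$ be any distribution, $|x|\ge t>0$ and $|y-x|\le t/4$. For $v\in\partial h_{P'}(x)$ and $v'\in\partial h_{P'}(y)$, we have, with $C$ depending only on $d$,*
$$\big||v'|^2-|v|^2\big|\le C\Big\{\frac{|y-x|}{t^3}\int_{|z|\le t/2}|z|^2\,dP'+P'(|z|>t/2)\Big\}.$$

*Proof.* We have
$$1-|R_{P'}(\xi,b)|^2=\iint\{1-\langle\sigma_b(\xi-z),\sigma_b(\xi-z')\rangle\}\,dP'(z)\,dP'(z').$$
The pairs with $\max(|z|,|z'|)>t/2$ contribute between $0$ and $4P'(|z|>t/2)$.

For the other pairs and $\xi\in[x,y]$, the integrand is $|g(\xi)|^2/2$, where $g(\xi)=\sigma(\xi-z)-\sigma(\xi-z')$. Every point of $[z,z']$ is at distance at least $t/4$ from $\xi$. At that distance from the origin, the first and second derivatives of $\sigma$ are $O(t^{-1})$ and $O(t^{-2})$. Thus $|g|\le C|z-z'|/t$ and $\|\nabla g\|\le C|z-z'|/t^2$. So the gradient of the integrand has norm at most $C|z-z'|^2/t^3$. Integrating along $[x,y]$ gives the result. $\square$

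Put $\Psi(t)=P(|X|>t)$ in the one-sample problem, and $\Psi(t)=P(|X|>t)+P(|Y_1|>t)$ in the two-sample problem.

**Lemma A.5.** *Let $p>2$. Consider either the one-sample problem with $F=F_0$, or the two-sample problem with arbitrary $F$ and $G$. If $P(D>n^{3/p-1})\to0$, then $t^p\Psi(t)\to0$.*

*Proof.* Suppose that $\limsup t^p\Psi(t)>0$. Then there are a constant $A$ and a sequence $t\to\infty$ along which, with $\tau=\Psi(t)$,
$$t^p\tau\ge1/A,\qquad s^p\Psi(s)\le At^p\tau\quad(0<s\le t).\tag{A.3}$$
If $s^p\Psi(s)$ is bounded, choose $t$ along the upper limit. Otherwise, choose $t$ to attain at least half of the supremum of $s^p\Psi(s)$ over $(0,j]$, for $j=1,2,\ldots$.

Fix a small $\kappa>0$, and set $n=\lfloor\kappa/\tau\rfloor$ and $\eta=n^{3/p-1}$. Then
$$n^{1/p}/t\le(A\kappa)^{1/p},\tag{A.4}$$
and so $\eta/t\to0$. Passing to a subsequence, we assume that $P(|X|>t)\ge\tau/2$. If it is $G$ that has this property, we exchange the samples. This changes only constants, because $m/n$ is bounded away from $0$ and $\infty$.

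*Step 1: two modified samples.* Intersecting $\{|z|>t\}$ with a suitable closed orthant gives a set $W$ with $2^{-d-1}\tau\le q:=F(W)\le\tau$. Let $Z_1$ and $Z_2$ be independent draws from $F(\cdot\mid W)$, independent of the data. Put
$$\mathcal X'=\{Z_1,X_2,X_3,\ldots,X_n\},\qquad\mathcal X''=\{Z_1,Z_2,X_3,\ldots,X_n\}.$$
Let $D'$ and $D''$ be the corresponding values of $D$. The event $\Omega_0=\{X_2,\ldots,X_n\notin W\}$ has probability at least $1-\kappa$. Considering the events that exactly one, or exactly two, of the $X_k$ fall in $W$, we get
$$P(D>\eta)\ge nq\,P(D'>\eta,\Omega_0),\qquad P(D>\eta)\ge\binom n2q^2P(D''>\eta,\Omega_0).\tag{A.5}$$
Since $nq$ is bounded away from zero, both probabilities on the right tend to zero.

*Step 2: the two ranks of $Z_1$ are close in norm.* Let $u'$ and $u''$ be the ranks of $x=Z_1$ in $\mathcal X'$ and $\mathcal X''$. Let $P'=F$ in the one-sample problem and $P'=G_m$ in the two-sample problem. If $D',D''\le\eta$, then $u'$ and $u''$ are subgradients of $h_{P'}$ at points within $\eta$ of $x$. Comparing each with $R_{P'}(x)$ by Lemma A.4 gives
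$$n\big||u'|^2-|u''|^2\big|\le\Lambda:=Cn\Big\{\frac\eta{t^3}\int_{|z|\le t/2}|z|^2\,dP'+P'(|z|>t/2)\Big\}.$$
By (A.3), $\Psi(s)\le\min\{2,A\tau(t/s)^p\}$ for $s\le t$. So the integral has expectation at most $\int_0^t2s\Psi(s)\,ds\le Ct^2\tau^{2/p}$. Using (A.4), we find
$$E\Lambda\le C\frac{n^{1/p}}{t}(n\tau)^{2/p}+Cn\tau\le C(\kappa^{3/p}+\kappa),$$
with $C$ independent of $\kappa$. Choose $\kappa<1/10$ so small that $P(\Lambda\ge1/2)\le1/10$.

*Step 3: the two ranks are separated in norm.* We have
$$n(u'-u'')=\sigma(x-X_2)-\sigma(x-Z_2).$$
By (A.1), both $u'-\sigma(x)$ and $\sigma(x-X_2)-\sigma(x)$ tend to zero in probability. Hence
$$n(|u'|^2-|u''|^2)=2\{1-\langle\sigma(x),\sigma(x-Z_2)\rangle\}+o_P(1).$$
The event $|Z_2|\ge|x|$ has probability at least $1/2$. On this event, the triangle with vertices $0,x,Z_2$ has an angle at most $\pi/2$ at $0$, and its angle at $x$ is at least its angle at $Z_2$. The angle at $x$ is therefore at least $\pi/4$, so $\langle\sigma(x),\sigma(x-Z_2)\rangle\le1/\sqrt2$. The same bound is immediate for degenerate triangles.

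Thus $n(|u'|^2-|u''|^2)>1/2$ with probability at least $1/2-o(1)$. By Steps 1 and 2, this probability is at most $1/5+o(1)$, a contradiction. $\square$

**Proof of Proposition 2.1.** Choose $a$ such that $|Q_{F_0}(u)|\le a$ for $|u|\le r$. Let
$$g_j(z)=\big((a+j)^2-|z|^2\big)_+^{(d+1)/2},\qquad j=1,\ldots,d+3.$$
Integrating $g_j$ over the hyperplane $\langle\theta,z\rangle=s$, where $|\theta|=1$, gives $c((a+j)^2-s^2)_+^d$. On $[-a,a]$, this is a polynomial of degree $d$ in $s^2$.

There are $d+3$ functions and $d+2$ linear conditions, so some nontrivial linear combination $g$ of the $g_j$ has the following properties. Its integral is zero, and its hyperplane integrals $\psi(s)$ vanish on $[-a,a]$. The function $\psi$ is even and does not depend on $\theta$. Also, $g\ne0$, because the supports of the $g_j$ are strictly nested.

Since $\sigma(z)=c\int_{|\theta|=1}\theta\,\mathrm{sign}\langle\theta,z\rangle\,d\theta$, we have for $|x|\le a$
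$$\int\sigma(x-z)g(z)\,dz=c\int_{|\theta|=1}\theta\int\mathrm{sign}(\langle\theta,x\rangle-s)\psi(s)\,ds\,d\theta=0.$$
Indeed, the inner integral is $-\int\mathrm{sign}(s)\psi(s)\,ds=0$. Adding a small multiple of $g$ to the density of $F_0$ gives a distribution $F\ne F_0$ with $R_F=R_{F_0}$ on $\{|x|\le a\}$. The quantiles for $|u|\le r$ therefore agree. $\square$

**Proof of Theorems 2.2 and 2.3.** In view of Theorem 2.4(a) with $p=3$, which is proved independently below, it is enough to show that $D\to0$ in probability forces the two distributions to be equal. Let $P'$ be $F_0$ or $G$, according to the problem. We claim that
$$R_F(x)\in\partial h_{P'}(x)\quad\text{for $F$-almost every }x.\tag{A.6}$$
If not, then almost surely some $X_k$ violates this inclusion. Fix such a $k$, and let $y_n$ be the quantile matched with $X_k$ at sample size $n$. By Lemma A.3(i), $u_k\to R_F(X_k)$, and the distance from $u_k$ to $\partial h_{P'}(y_n)$ tends to zero. As $\partial h_{P'}$ has a closed graph, $\liminf|y_n-X_k|>0$. This contradicts $D\to0$ and proves (A.6). In the two-sample problem, (A.6) also holds with $F$ and $G$ exchanged.

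The function $R_F$ is continuous at every point that is not an atom of $F$. So (A.6) and the closed graph property give $R_F(x)=R_{P'}(x)$ at each point of the support of $F$ that is an atom of neither distribution. Under the support hypothesis of either theorem, $h_F$ and $h_{P'}$ thus have the same gradient outside a countable set. Hence $h_F=h_{P'}$, and $R_F=R_{P'}$ everywhere. The rank function determines the distribution (Koltchinskii [8], Theorem 2.5), so $F=P'$.

It remains to treat atomless $F$ and $G$ with arbitrary supports. By (A.6), $R_F=R_G$ almost everywhere with respect to $F+G$. By Lemma A.5, both distributions have finite means. With $\mu=F-G$, symmetrization gives
$$0=\int\langle x,R_F(x)-R_G(x)\rangle\,d\mu(x)=\iint\langle x,\sigma(x-z)\rangle\,d\mu(z)\,d\mu(x)=\frac12\iint|x-z|\,d\mu(z)\,d\mu(x).$$
For distributions with finite means, the last integral is negative unless $F=G$ (Baringhaus and Franz [1]). This completes the proof. $\square$

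The last step is the classical virial argument. Related rigidity questions for the energy distance are studied in [2] and [13].

**Proof of Theorem 2.4.** In the one-sample problem, all terms involving $G_m$ are to be omitted. Put $\mathcal E=\mathcal E_\infty(F,F_n)+\mathcal E_\infty(F,G_m)$.

*Sufficiency.* Apply Lemma A.2(i) with $P=F$. If $C_1\mathcal E\le1/2$, then $\rho(Q_F(u_k))\le2\rho(X_k)$. Both $X_k$ and $Q_{\mathcal Y}(u_k)$ are then within $2C_1\rho(X_k)\mathcal E$ of $Q_F(u_k)$. The same argument applies to the $Y_l$. Therefore
$$D\le C(1+M)\mathcal E\quad\text{whenever }C_1\mathcal E\le1/2.$$
If $t^pP(|X|>t)\to0$, then $M/n^{1/p}\to0$ in probability. If $E|X|^p<\infty$, this convergence is almost sure. All the sufficiency assertions now follow from Lemma A.3.

*Necessity in (a).* Lemma A.5 settles convergence in probability. Suppose that $n^{1-3/p}D\to0$ almost surely but $E|X|^p=\infty$. By Lemma A.5, $\Psi(t)=o(t^{-p})$, and in particular $E|X|^2<\infty$. By Lemma A.3(ii), there are $\varepsilon_n\to0$ such that the events
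$$E_n=\{\mathcal E_\infty(F,F_{n-1})+\mathcal E_\infty(F,G_m)\le\varepsilon_nn^{2/p-1}\}$$
have probability tending to one.

Put $t=n^{1/p}$ and $\pi_n=P(t\le|X|\le2t)$. Then $\sum\pi_n=\infty$, and $E\sum_{n\le N}\pi_n1_{E_n^c}=o(\sum_{n\le N}\pi_n)$. Hence $\sum\pi_n1_{E_n}=\infty$ almost surely. Apply Lévy's conditional Borel–Cantelli lemma, conditioning on $X_1,\ldots,X_{n-1}$ and the whole $Y$ sequence. It shows that, almost surely, $E_n\cap\{t\le|X_n|\le2t\}$ occurs infinitely often.

On this event, let $x=X_n$, and let $u=(1-1/n)R_{F_{n-1}}(x)$ be its rank. The vector $\Delta=R_{F_{n-1}}(x)-R_F(x)$ satisfies $|\Delta|=o(t/n)$ and $\langle\Delta,\sigma(x)\rangle=o(1/n)$. Also, $|R_F(x)-\sigma(x)|\le2E|X|/t$ by (A.1). It follows that $|R_{F_{n-1}}(x)|^2-|R_F(x)|^2=o(1/n)$, and so
$$|R_F(x)|^2-|u|^2=(2+o(1))/n.$$
Since $\Psi(t/2)=o(1/n)$ and $t^3/n=o(t)$, Lemma A.4 with $P'=F$ forces $|Q_F(u)-x|\ge ct^3/n$ for large $n$. In the two-sample problem, Lemma A.2(i) also gives
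$$|Q_{\mathcal Y}(u)-Q_F(u)|=o(n^{2/p-1})\{t+|Q_F(u)-x|\}=o(|Q_F(u)-x|).$$
In both problems, $D\ge(c/2)n^{3/p-1}$ infinitely often, which is a contradiction.

*Necessity in (b).* Put $\eta=n^{1/p-1/2}$, and assume that $P(D>\eta)\to0$. We have $\eta=n^{3/p'-1}$ with $p'=6p/(p+2)>4$. So Lemma A.5 gives $\Psi(s)=o(s^{-p'})$, and $E|X|^4<\infty$.

Suppose that $\limsup t^p\Psi(t)>0$. Choose $t$, $n$, $W$, $x=Z_1$, $u'$ and $P'$ as in the proof of Lemma A.5, for the exponent $p$ and a small $\kappa$. By (A.5), $P(D'\le\eta)\ge1-\kappa-o(1)$. Further, $|x|/n^{1/4}\to0$ in probability, because $\Psi(\varepsilon n^{1/4})/q\to0$ for each $\varepsilon>0$.

On $\{D'\le\eta\}$, Lemma A.4 with $|x|$ in place of $t$ yields
$$\sqrt n|x|^2\big||u'|^2-|R_{P'}(x)|^2\big|\le C\frac{n^{1/p}}t\int|z|^2\,dP'+C\frac{|x|^2}{\sqrt n}\,nP'(|z|>t/2).$$
By (A.3) and (A.4), the right side is at most $C\kappa^{1/p}+o_P(1)$, with $C$ independent of $\kappa$. Thus, with probability at least $1-\kappa-o(1)$, the variable $\sqrt n|x|^2|u'|^2$ lies in an interval of length $C\kappa^{1/p}$ that is determined by $x$ and $P'$.

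We now condition on $x$ and $P'$. Consider any deterministic sequence with $|x|\to\infty$, $|x|=o(n^{1/4})$ and $\sigma(x)\to\theta$. Write $u'=(1-1/n)(R_F(x)+\Delta)$, where $\Delta$ is the centered average of the $\sigma(x-X_i)$, $2\le i\le n$. By (A.1), $E|\Delta|^2\le C/(n|x|^2)$. Hence
$$\sqrt n|x|^2\big(|u'|^2-|R_F(x)|^2\big)=\frac{\sqrt n}{n-1}\sum_{i=2}^n\{\varphi_x(X_i)-E\varphi_x(X)\}+o_P(1),$$
where $\varphi_x(z)=2|x|^2\langle\sigma(x-z)-\sigma(x),R_F(x)\rangle$.

Let $\Pi$ be the orthogonal projection onto $\theta^\perp$. Split $R_F(x)$ as $\sigma(x)+\{R_F(x)-\sigma(x)\}$, and use (A.1) together with $|x|\{\sigma(x-z)-\sigma(x)\}\to-\Pi z$. This shows that $|\varphi_x(z)|\le C\rho(z)^2$ and that
$$\varphi_x(z)\to-|\Pi z|^2+2\langle\Pi z,\Pi EX\rangle.$$
The convergence therefore holds in $L^2(F)$. So the normalized sum is asymptotically normal, with variance $\mathrm{Var}(|\Pi(X-EX)|^2)$. This variance is continuous in $\theta$, and it is positive because $F$ has a density. Hence it is bounded away from zero.

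By a subsequence argument, the probability of falling in the above interval is at most $C\kappa^{1/p}+o(1)$. For small $\kappa$, this is a contradiction. $\square$

**Proof of Theorem 2.5.** *(a)* The proof of (A.6) used only one fixed observation, which eventually has norm at most $t_n$. So the "only if" parts follow as before.

Conversely, suppose that the distributions are equal. Put $\mathcal E=\mathcal E_{8t_n}(F,F_n)+\mathcal E_{8t_n}(F,G_m)$, omitting the second term in the one-sample problem. Dominated convergence gives $E\min(\rho(X),t)^4=o(t^4)$. So Lemma A.3(i) gives $t_n\mathcal E=o_P(t_n^3/\sqrt n)=o_P(1)$.

Assume that $t_n\ge1$, $C_1\mathcal E\le1/2$ and $|X_k|\le t_n$. By Lemma A.2(i), $\rho(Q_F(u_k))\le4t_n$ and $|X_k-Q_F(u_k)|\le4C_1t_n\mathcal E$. By Lemma A.2(ii), the same bound holds for $|Q_{\mathcal Y}(u_k)-Q_F(u_k)|$. The $Y_l$ are treated in the same way.

*(b)* Decreasing $t_n$ if necessary, we may assume that $t_n\le n^{1/5}$. Put $s_n=t_n-1$. Let $\nu_a$ be the uniform distribution on the unit ball centered at $(a,0,\ldots,0)$. We take
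$$F=\omega N(0,I_d)+\sum_{j\ge1}\big(n_j^{-1}\nu_{s_{n_j}}+2^{-j-2}\nu_{n_j}\big),$$
where $n_j\ge2^{j+2}$ and $s_{n_{j+1}}\ge4n_j$, and $\omega\ge1/2$ makes the total mass one. This distribution has a bounded positive density.

The $n_j$ are chosen inductively. Fix $n_1,\ldots,n_{j-1}$, and write $n=n_j$, $s=s_n$, and $W$ for the support of $\nu_s$. The following estimates hold as $n\to\infty$, uniformly in $x\in W$ and in the later choices.

Condition on $X_1=x\in W$. Put $\theta=\sigma(x)$ and $\Delta=u_1-R_F(x)$, so that $E|\Delta|^2\le C/n$. Suppose that $y=Q_F(u_1)$ satisfies $|w|\le1$, where $w=y-x$. As $F$ has no atoms, $\Delta=R_F(y)-R_F(x)$. Since $F\ge\frac12N(0,I_d)$, Lemma A.1 gives
$$|w\wedge x|=|w\wedge y|\le C(s^3|\Delta|)^{1/2}.$$

We bound $\langle\sigma(y-z)-\sigma(x-z),\theta\rangle$ in three regions.

- Let $|z|\le s/2$. On $[x,y]$, the gradient of $\xi\mapsto\langle\sigma(\xi-z),\theta\rangle$ has norm at most $C\rho(z)/s^2$, and its component along $\theta$ is at most $C\rho(z)^2/s^3$. The component of $w$ orthogonal to $\theta$ has length $|w\wedge x|/|x|$. So the difference is at most $C\rho(z)^2s^{-3}(1+|w\wedge x|)$ in absolute value.
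- The region $s/2<|z|<n/2$ has $F$-mass at most $2/n$.
- For $|z|\ge n/2$, the difference is at most $C/n$ in absolute value.

Integrating, we obtain, with $K$ depending only on $d$ and $n_1,\ldots,n_{j-1}$,
$$|\langle\Delta,\theta\rangle|\le K\big\{s^{-3}+(|\Delta|/s^3)^{1/2}+n^{-1}\big\}.$$
Since $s^3/\sqrt n\to\infty$, the right side is $o_P(n^{-1/2})$.

On the other hand, $n\langle u_1,\theta\rangle$ is a sum of $n-1$ i.i.d. variables in $[-1,1]$. Each is at least $1/2$ with probability at least $1/4$, and at most $-1/2$ with probability at least $2^{-j-2}$. The Berry–Esseen theorem gives
$$P\big(|\langle\Delta,\theta\rangle|\le\gamma/\sqrt n\big)\le C_j(\gamma+n^{-1/2})\quad\text{for every }\gamma>0.$$
We can therefore choose $n_j$ so large that $P(|X_1-Q_F(u_1)|\le1\mid X_1=x)\le1/20$ for all $x\in W$.

As $1/n\le F(W)\le2/n$, the probability that some observation in $W$ has deviation at most $1$ is at most $1/10$. The probability that $W$ contains no observation is at most $e^{-1}$. Since $W\subseteq\{|z|\le t_n\}$, we conclude that $P(D_n(t_n)>1)\ge1-e^{-1}-1/10>1/2$ for $n=n_j$. $\square$

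**Proof of Theorem 3.1.** Let $y_1$ and $y_2$ be $u$-quantiles of $P_1$ and $P_2$, and let $P$ be a distribution not concentrated on a line. There are $v_i\in\partial h_P(y_i)$ with $|v_i-u|\le\delta(P,P_i)$. By Lemma A.1, $c(P)|y_1-y_2|\le\rho(y_1)\rho(y_2)^2|v_1-v_2|$. Therefore
$$\ell(y_1,y_2)\le c(P)^{-2}\{\delta(P,P_1)+\delta(P,P_2)\}^2.\tag{A.7}$$
Taking $P=P_2=F$ and $P_1=F_n$, and using Lemma A.3(i), proves (a).

By Lemma A.2(i), the relative error in (b) is at most $C_1\mathcal E_\infty(F,F_n)$. So its convergence and its rate follow from Lemma A.3.

Conversely, suppose that $E|X|^2=\infty$. As $d\ge2$, there is a coordinate vector $\theta$ such that $E|\Pi X|^2=\infty$, where $\Pi$ is the projection onto $\theta^\perp$. Put $v_t=R_F(t\theta)$, so that $Q_F(v_t)=t\theta$. With an independent copy $X'$ of $X$, Fatou's lemma gives
$$t^2(1-|v_t|^2)\ge\tfrac12t^2E|\sigma(t\theta-X)-\sigma(t\theta-X')|^2\to\infty\quad(t\to\infty).$$
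On the other hand, (A.1) shows that $|Q_{\mathcal X}(u)|^2(1-|u|)\le2\int|z|^2\,dF_n$ for all $u$. Thus $|Q_{\mathcal X}(v_t)|=o(t)$ for each fixed sample. The relative error is therefore at least one for every $n$. $\square$

**Proof of Theorem 3.2.** The assertions about the levels follow from the definition of $c_n$ and from exchangeability.

By Lemmas A.2(ii) and A.3(i), almost surely $Q_{\mathcal X}(u)\to Q_F(u)$ and $Q_{\mathcal Y}(u)\to Q_G(u)$ for all $u$. If $Q_F=Q_G$ on $B^d$, then $R_F(x)\in\partial h_G(x)$ for all $x$. This implies $F=G$, as in the proof of Theorem 2.2. So, when $F\neq G$, the continuous functions $Q_F$ and $Q_G$ differ on an open set. Fatou's lemma then gives $\liminf T^*_{n,m}/n>0$ almost surely. Similarly, $\liminf V_n^*/n>0$ almost surely when $F\ne F_0$.

It remains to bound the critical values. The sequence $c_n$ is bounded by Theorem 3.1(a).

For $c_{n,m}$, let $H=(nF+mG)/(n+m)$, and let $\widehat H$ be the pooled empirical distribution. By Lemma A.1, $c(H)$ is bounded away from zero. By Lemma A.3(i), $\delta(H,\widehat H)=O_P(n^{-1/2})$.

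Let $P_1$ and $P_2$ be the empirical distributions of the two randomly permuted samples. Hoeffding's comparison inequality states that the expectation of a convex function of a sum is no larger under sampling without replacement than under sampling with replacement ([18], Proposition A.1.9). Together with Lemma A.3(i), it gives
$$E\{\delta(\widehat H,P_i)\mid\text{data}\}\le Cn^{-1/2},\qquad i=1,2.$$
Now (A.7) with $P=H$ and Markov's inequality show that $c_{n,m}=O_P(1)$. Hence both powers tend to one. $\square$
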